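\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,proof}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\LE}{\mathbf{L}^{\!\Lambda}}
\newcommand{\HL}{\mathbf{HL0}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\edge}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\after}{after}
\DeclareMathOperator{\before}{before}

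\begin{document}

\title[R-Models for the Lambek Calculus with Zero]{Relational Models for the Lambek Calculus with Zero: Axiomatisation and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study relational semantics for the Lambek calculus with product, both divisions and the zero constant, where zero denotes the empty relation. Kuznetsov (2023) showed that the usual calculus is incomplete for this standard interpretation. He raised the problem of axiomatising the theories of standard constants and conjectured that they are undecidable. We prove that the theory with zero is decidable, and in fact $\EXP$-complete. We also give a finite cut-free hypersequent calculus which is strongly complete for it. The decision procedure is based on certificates of non-validity, which are labelled graphs with linearly many vertices. Decidability is lost once intersection is added.
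\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Lambek calculus}~\cite{Lam58} is the logic of an associative product and its two residuals, the divisions $\BS$ and $\SL$. We work with the version which allows empty antecedents~\cite{Lam61} and denote it, as in~\cite{Kuz23}, by $\LE$. One of its main interpretations is on binary relations. In a \emph{square R-model}, formulae denote relations over a non-empty set $W$, product is composition, and
\begin{align*}
R \BS S &= \{ (y,z) \mid \forall x\, ((x,y) \in R \Rightarrow (x,z) \in S) \},\\
S \SL R &= \{ (x,y) \mid \forall z\, ((y,z) \in R \Rightarrow (x,z) \in S) \}.
\end{align*}
Andr\'eka and Mikul\'as~\cite{AM94} proved that $\LE$ is complete for these models. Hence validity in them is decidable, and by Pentus' theorem~\cite{Pen06} it is $\mathsf{NP}$-complete.

Decidability is rare for languages which combine composition with some form of negation. Tarski's calculus of relations is undecidable~\cite{TG87}, already with composition, complement, union and one variable~\cite{Nak26}. So is the logic of bunched implications, where a product and its residual are combined with intuitionistic connectives~\cite{GJKR26}.

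This article is about the constant $\Zero$ under its \emph{standard} interpretation, the empty relation. Kuznetsov~\cite[Proposition~2.1]{Kuz23} found that the sequent
\begin{equation}\label{E:kuz}
\Zero \SL (\Zero \SL p),\ \Zero \SL (\Zero \SL q) \to (\Zero \SL (\Zero \SL q)) \cdot (\Zero \SL (\Zero \SL p))
\end{equation}
is valid, but not derivable with the usual axiom for $\Zero$. The reason is that zero lets a formula speak about the whole model. The formula $\Zero \SL (\Zero \SL A)$ denotes $W \times W$ if every point has an $A$-successor, and $\varnothing$ otherwise. Such formulae obey classical logic and can be used any number of times.

In~\cite{Kuz23}, completeness is recovered by giving up the standard interpretation. For the standard one, the concluding section of that article leaves two problems. The first is to find an axiomatisation, which is expected to be hard and to need a hybrid of the Lambek calculus with a system having more structural rules. The second is complexity. Here undecidability is conjectured, by analogy with the exponential modality and with the unit in language models~\cite{KKS22}.

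We solve both problems for the Lambek calculus with zero. The second answer is the opposite of the expected one.

\begin{main}
Consider square R-models for the language $\cdot, \BS, \SL, \Zero$, with the standard interpretation of $\Zero$.
\begin{enumerate}
\item Validity of sequents in these models is decidable and $\EXP$-complete.
\item There is a finite cut-free hypersequent calculus which is strongly sound and strongly complete for these models.
\end{enumerate}
\end{main}

The language of~\cite{Kuz23} also includes intersection, which does not occur in~\eqref{E:kuz}. We show that with intersection the conjecture does hold. Thus the classical behaviour of zero is not by itself a source of undecidability. The unit constant is not treated here.

Let us describe the idea behind decidability. We regard a model as a graph whose edges are labelled by true and false formulae. A point is replaced by two sets of words: those which may be read before it and those which may be read after it. This abstraction keeps track of all walks, but forgets which walks are closed. On the abstract level each quantifier of the sequent has a single most general instance, so a graph with linearly many vertices suffices. The lost information about closed walks turns out to be needed only for zero-free formulae. There it is supplied by $\LE$ itself, and can be computed because Lambek grammars are context-free~\cite{Pen93}.

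Several ingredients are borrowed. The cyclic notation for sequents comes from non-commutative linear logic~\cite{Yet90,Roo91}, the $\alpha/\beta$ notation from Smullyan~\cite{Smu68}, and for hypersequents see~\cite{Avr96}. Building a model from a growing labelled graph is the method of~\cite{AM94}, also used in~\cite{Mik15,Kuz23}. The pairs of sets of words are Conway's factorisations~\cite{Con71}, known in linguistics as syntactic concepts~\cite{Cla11,Wur17}. The formulae in our lower bound are modelled on those of~\cite{Pen06}.

The article has the following structure.
\begin{itemize}
\item Section~\ref{S:models} defines the models and the cyclic notation.
\item Section~\ref{S:calculus} introduces the calculus $\HL$.
\item Section~\ref{S:graphs} shows how a model is obtained from a \emph{saturated} graph.
\item In Section~\ref{S:complete} we construct saturated graphs and prove strong completeness.
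\item In Section~\ref{S:decid} we make these graphs small and obtain the decision procedure.
\item Section~\ref{S:lower} gives the matching lower bound. Along the way, the non-emptiness problem for Lambek grammars is shown to be $\EXP$-complete.
\item Section~\ref{S:meet} deals with intersection.
\end{itemize}

\section{The Lambek Calculus with Zero and R-Models}\label{S:models}

Formulae are built from countably many variables and $\Zero$ using $\cdot$, $\BS$ and $\SL$. A formula is \emph{zero-free} if $\Zero$ does not occur in it.

\begin{defi}
A \emph{model} is a pair $(W,v)$, where $W \neq \varnothing$ and $v$ maps formulae to binary relations over $W$ so that $v(\Zero) = \varnothing$ and
\[
v(A \cdot B) = v(A) \circ v(B), \quad v(A \BS B) = v(A) \BS v(B), \quad v(B \SL A) = v(B) \SL v(A).
\]
A sequent $A_1, \ldots, A_n \to B$ is \emph{true} in the model if $v(A_1) \circ \ldots \circ v(A_n) \subseteq v(B)$. For $n = 0$ the left-hand side is the diagonal $\delta$. A sequent is \emph{valid} if it is true in all models.
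\end{defi}

Writing $\dom R = \{ x \mid \exists y\, (x,y) \in R\}$, we have $v(\Zero \SL A) = W \times (W - \dom v(A))$. In particular, the formula $T = \Zero \SL \Zero$ denotes $W \times W$.

\begin{thm}[Andr\'eka, Mikul\'as~\cite{AM94}]\label{Th:AM}
A zero-free sequent is valid if and only if it is derivable in $\LE$.
\end{thm}

A \emph{signed formula} is an expression $A^+$ (positive) or $A^-$ (negative). We put
\[
v(A^+) = v(A), \qquad v(A^-) = \{ (x,y) \mid (y,x) \notin v(A) \}.
\]
Notice that a negative formula runs backwards. We write $\bar\gamma$ for $\gamma$ with the opposite sign, and $\top$ for $\Zero^-$; thus $v(\top) = W \times W$. Every compound signed formula is either \emph{existential} (denoted by $\alpha$) or \emph{universal} (denoted by $\beta$), and has two \emph{components}:
\[
\begin{array}{c|cc}
\alpha & \alpha_1 & \alpha_2 \\ \hline
(A \cdot B)^+ & A^+ & B^+ \\
(A \BS B)^- & B^- & A^+ \\
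(B \SL A)^- & A^+ & B^-
\end{array}
\qquad\qquad
\begin{array}{c|cc}
\beta & \beta_1 & \beta_2 \\ \hline
(A \cdot B)^- & B^- & A^- \\
(A \BS B)^+ & A^- & B^+ \\
(B \SL A)^+ & B^+ & A^-
\end{array}
\]
Unfolding the definitions gives
\begin{equation}\label{E:sem}
\begin{aligned}
(x,y) \in v(\alpha) &\iff \exists z\, \bigl( (x,z) \in v(\alpha_1) \text{ and } (z,y) \in v(\alpha_2) \bigr),\\
(x,y) \in v(\beta) &\iff \forall z\, \bigl( (x,z) \in v(\beta_1) \text{ or } (z,y) \in v(\beta_2) \bigr).
\end{aligned}
\end{equation}

A \emph{word} is a finite sequence of signed formulae. Words are denoted by capital Greek letters, and $\Lambda$ is the empty word. The word $\Delta\Gamma$ is a \emph{rotation} of $\Gamma\Delta$, and a \emph{factor} is a contiguous subword. Let $\nu(\Gamma)$ be the number of negative members of $\Gamma$. By the table,
\begin{equation}\label{E:count}
\nu(\alpha) = \nu(\alpha_1\alpha_2), \qquad \nu(\beta) = \nu(\beta_1\beta_2) - 1.
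\end{equation}
In particular, \emph{every universal formula has a negative component}.

A word $\gamma_1 \ldots \gamma_n$ is \emph{realised} in a model if there are points $x_0, x_1, \ldots, x_n$ with $x_n = x_0$ and $(x_{i-1},x_i) \in v(\gamma_i)$ for all $i$. We identify the sequent $A_1, \ldots, A_n \to B$ with the word $A_1^+ \ldots A_n^+ B^-$. A sequent is false in a model exactly when it is realised there.

Let $\Lc$ be the least set of words which contains $p^+p^-$ for all variables $p$ and is closed under rotation and the rules
\begin{equation}\label{E:rules}
\infer{\alpha\,\Gamma}{\alpha_1\alpha_2\Gamma}
\qquad\qquad
\infer{\beta\,\Gamma\Delta}{\beta_1\Delta & \beta_2\Gamma}
\end{equation}
Every $\Gamma \in \Lc$ is zero-free, and $\nu(\Gamma) = 1$ by~\eqref{E:count}. For such words, \eqref{E:rules} are exactly the six logical rules of $\LE$. By cut elimination~\cite{Lam58,Lam61}, $\Lc$ therefore consists of the rotations of the sequents derivable in $\LE$. It contains $\gamma\bar\gamma$ for every zero-free $\gamma$, and it is closed under cut: if $\Theta\bar\gamma \in \Lc$ and $\gamma\,\Xi \in \Lc$, then $\Theta\,\Xi \in \Lc$. No word of $\Lc$ is realised in any model.

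\section{A Hypersequent Calculus}\label{S:calculus}

A \emph{hypersequent} is a non-empty finite set of non-empty words, taken up to rotation. It is \emph{true} in a model if at least one of its words is not realised. Sequents are thus one-element hypersequents. We write $\Sc \mid \Gamma$ for $\Sc \cup \{\Gamma\}$, where $\Sc$ is a finite set of words which may be empty and may already contain $\Gamma$.

The calculus $\HL$ has the following axioms and rules:
\[
\infer[Id]{\Sc \mid p^+p^-}{}
\qquad
\infer[\Zero]{\Sc \mid \Zero^+\Gamma}{}
\qquad
\infer[\alpha]{\Sc \mid \alpha\,\Gamma}{\Sc \mid \alpha_1\alpha_2\Gamma}
\qquad
\infer[\beta]{\Sc \mid \beta\,\Gamma\Delta}{\Sc \mid \beta_1\Delta & \Sc \mid \beta_2\Gamma}
\]
\[
\infer[Dup]{\Sc \mid \Gamma}{\Sc \mid \Gamma\Gamma}
\qquad
\infer[Top]{\Sc \mid \Gamma\Delta}{\Sc \mid \Gamma\top}
\qquad
\infer[Com]{\Sc \mid \Gamma\top \mid \Delta\top}{\Sc \mid \Gamma\top\Delta\top}
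\]
The first line is the Lambek calculus with zero. The second line is all that has to be added for the standard interpretation.

We also consider derivability from a set $\Hc$ of sequents. A hypothesis $A_1, \ldots, A_n \to B$ is true in the same models as ${\to A_n \BS (\ldots \BS (A_1 \BS B) \ldots)}$, so we assume that all hypotheses have empty antecedents. Each hypothesis ${\to C}$ contributes the rule
\[
\infer[Hyp]{\Sc \mid \Gamma}{\Sc \mid C^+\Gamma}
\]

\begin{exa}
Let us derive~\eqref{E:kuz}. Put $A = \Zero \SL (\Zero \SL p)$ and $B = \Zero \SL (\Zero \SL q)$. First, $A^+\Gamma \mid A^-\Delta$ is derivable for all $\Gamma,\Delta$. Indeed, reading upwards, the rules $\alpha$, $Top$ and $Com$ reduce it to $A^+\top(\Zero \SL p)^+\top$. This follows by $\beta$ from the axiom $\Zero^+\top$ and $(\Zero \SL p)^-\top(\Zero \SL p)^+$. The rule $\alpha$ reduces the latter to $(\Zero \SL p)^+p^+\top\top$, which follows by $\beta$ from the axioms $\Zero^+\top\top$ and $p^-p^+$. The same applies to $B$. Now $\Theta = A^+B^+(B \cdot A)^-$ follows by $\beta$ from $\Theta \mid A^-A^+B^+$ and $\Theta \mid B^-$.
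\end{exa}

The next notion describes a branch of a failed proof search.

\begin{defi}
A non-empty set $\Cc$ of non-empty words, closed under rotation, is \emph{coherent} (for $\Hc$) if the following holds:
\begin{enumerate}
\item[(C1)] $p^+p^- \notin \Cc$ and $\Zero^+\Gamma \notin \Cc$;
\item[(C2)] if $\alpha\,\Gamma \in \Cc$, then $\alpha_1\alpha_2\Gamma \in \Cc$;
\item[(C3)] if $\beta\,\Gamma\Delta \in \Cc$, then $\beta_1\Delta \in \Cc$ or $\beta_2\Gamma \in \Cc$;
\item[(C4)] if $\Gamma \in \Cc$, then $\Gamma\Gamma \in \Cc$;
\item[(C5)] if $\Gamma\Delta \in \Cc$, then $\Gamma\top \in \Cc$;
\item[(C6)] if $\Gamma\top \in \Cc$ and $\Delta\top \in \Cc$, then $\Gamma\top\Delta\top \in \Cc$;
\item[(C7)] if $\Gamma \in \Cc$ and ${\to C}$ belongs to $\Hc$, then $C^+\Gamma \in \Cc$.
\end{enumerate}
\end{defi}

\begin{lem}\label{Lm:coherent}
The non-empty words realised in a model of $\Hc$ form a coherent set. A hypersequent is not derivable from $\Hc$ if and only if it is included in a coherent set.
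\end{lem}

\begin{proof}
Consider the realised words. Condition (C1) is clear, and (C2), (C3) follow from~\eqref{E:sem}; in (C3), take for $z$ the point between $\Gamma$ and $\Delta$. For (C4), go round twice. Conditions (C5) and (C6) hold since $\top$ connects any two points, and (C7) holds since $\delta \subseteq v(C)$.

By induction on derivations, no subset of a coherent set is derivable. Conversely, let $\Sc_0$ be underivable. Adding a word to all hypersequents of a derivation yields a derivation, so no subset of $\Sc_0$ is derivable. By Zorn's lemma, extend $\Sc_0$ to a maximal set $\Cc$ without derivable finite subsets. For each non-empty $\Gamma \notin \Cc$ there is a finite $\Sc \subseteq \Cc$ such that $\Sc \mid \Gamma$ is derivable, and for two such words a common $\Sc$ can be chosen. If one of (C1)--(C7) failed, the corresponding axiom or rule would thus derive a subset of $\Cc$.
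\end{proof}

\begin{cor}\label{Cor:sound}
A hypersequent derivable from $\Hc$ is true in all models of $\Hc$.
\end{cor}

\section{Saturated Graphs}\label{S:graphs}

A \emph{graph} consists of a non-empty set of vertices and a set of directed edges $x \edge{\gamma} y$ labelled by signed formulae. Loops and parallel edges are allowed. A walk may repeat vertices and edges, and may be empty; its label is the word read along it. Homomorphisms of graphs preserve edges together with their labels.

\begin{defi}
A \emph{refutation set} is a set $\Rc$ of words $\Gamma$ with $\nu(\Gamma) = 1$ which contains all $p^+p^-$ and is closed under rotation and the rules~\eqref{E:rules}. A graph is \emph{$\Rc$-free} if no closed walk in it has its label in $\Rc$.
\end{defi}

Thus, $\Lc$ is the least refutation set.

\begin{defi}\label{Df:sat}
A graph is \emph{$\Rc$-saturated} if the following holds.
\begin{enumerate}
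\item[(S1)] No edge is labelled by $\Zero^+$.
\item[(S2)] For each edge $c \edge{\alpha} d$ there is a vertex $e$ with $c \edge{\alpha_1} e \edge{\alpha_2} d$.
\item[(S3)] For each edge $c \edge{\beta} d$ and each vertex $e$:
\begin{enumerate}
\item $c \edge{\beta_1} e$ or $e \edge{\beta_2} d$;
\item if a walk from $d$ to $e$ has a label $\Gamma$ with $\beta_2\Gamma \in \Rc$, then $c \edge{\beta_1} e$;
\item if a walk from $e$ to $c$ has a label $\Delta$ with $\beta_1\Delta \in \Rc$, then $e \edge{\beta_2} d$.
\end{enumerate}
\end{enumerate}
\end{defi}

A saturated graph need not be $\Rc$-free. For instance, it may have a vertex with loops labelled by both $p^+$ and $p^-$. This freedom is what will allow it to be small. Nevertheless, it can be unfolded into a model.

\begin{lem}\label{Lm:model}
Let $G$ be $\Rc$-saturated, and let $M_0$ be an at most countable $\Rc$-free graph with a homomorphism into $G$. Then there is a model $(W,v)$ such that $W$ contains the vertices of $M_0$ and $(x,y) \in v(\gamma)$ for every edge $x \edge{\gamma} y$ of $M_0$.

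Suppose in addition that, for each ${\to C}$ in $\Hc$, every vertex of $G$ has a loop labelled by $C^+$, and $C^+\Gamma \in \Rc$ implies $\Gamma \in \Rc$. Then the model can be chosen to satisfy $\Hc$.
\end{lem}

\begin{proof}
We extend $M_0$ step by step. The current graph $M$ will always be $\Rc$-free and have a homomorphism $h$ into $G$. There are three types of steps.

\smallskip
\emph{Existential step,} for an edge $x \edge{\alpha} y$ of $M$. Apply (S2) to its image, obtaining a vertex $e$. Add a new vertex $z$, with $h(z) = e$, and edges $x \edge{\alpha_1} z \edge{\alpha_2} y$. A closed walk passes through $z$ only along these two edges, which can be replaced by $x \edge{\alpha} y$. By the first rule of~\eqref{E:rules}, a label in $\Rc$ stays in $\Rc$ under this replacement. So the new graph is $\Rc$-free.

\smallskip
\emph{Universal step,} for an edge $x \edge{\beta} y$ and a vertex $z$ of $M$. Let $M'$ be $M$ with the edge $x \edge{\beta_1} z$, and $M''$ be $M$ with the edge $z \edge{\beta_2} y$. We show that one of them can be taken. By (S3a), $h$ is a homomorphism on at least one of them.

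Suppose that $G$ has no edge $h(x) \edge{\beta_1} h(z)$. Then $h$ is a homomorphism on $M''$. A closed walk through the new edge of $M''$ has, up to rotation, a label $\beta_2\Gamma$, where $\Gamma$ labels a walk from $y$ to $z$ in $M''$. This walk is mapped to a walk from $h(y)$ to $h(z)$ in $G$. By (S3b), $\beta_2\Gamma \notin \Rc$. Hence $M''$ is $\Rc$-free. The case where $G$ has no edge $h(z) \edge{\beta_2} h(y)$ is symmetric, using (S3c).

Now let $h$ be a homomorphism on both graphs. One component of $\beta$ is negative; by symmetry, let it be $\beta_2$. Suppose that $M''$ has a closed walk with label in $\Rc$. This walk uses the new edge, and uses it only once, since its label has only one negative member. Thus $\beta_2\Gamma \in \Rc$, where $\Gamma$ labels a walk from $y$ to $z$ in $M$. Then $M'$ is $\Rc$-free. Indeed, take a closed walk in $M'$ with label in $\Rc$, and replace a passage through the new edge by the walk labelled by $\beta\,\Gamma$. By the second rule of~\eqref{E:rules}, the label stays in $\Rc$. Repeating this, we would obtain such a walk in $M$.

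\smallskip
\emph{Hypothesis step,} for a vertex $x$ and a sequent ${\to C}$ in $\Hc$. Add the loop $x \edge{C^+} x$. The additional assumptions say that $h$ remains a homomorphism, and that deleting this loop from a closed walk keeps its label in $\Rc$.

\smallskip
New vertices are taken from a fixed countable supply, so there are countably many possible steps. We run through a list in which each of them occurs infinitely often, skipping those whose edge or vertex does not exist yet. The union $M_\omega$ of the resulting graphs is $\Rc$-free and has a homomorphism into $G$.

Let $W$ be the vertex set of $M_\omega$, and let $v(p)$ consist of the pairs $(x,y)$ with $x \edge{p^+} y$. We show by induction on $\gamma$ that $x \edge{\gamma} y$ implies $(x,y) \in v(\gamma)$. For $p^+$ and $\Zero^-$ this is trivial, and $\Zero^+$ labels no edges by (S1). If $x \edge{p^-} y$, then there is no edge $y \edge{p^+} x$, because $p^+p^- \in \Rc$. For compound formulae, use~\eqref{E:sem} and the first two types of steps. Finally, the third type of steps gives $\delta \subseteq v(C)$ for each hypothesis.
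\end{proof}

\begin{cor}\label{Cor:cycles}
Suppose that no word of a hypersequent $\Sc$ belongs to $\Rc$, and that each word of $\Sc$ labels a closed walk in an $\Rc$-saturated graph $G$. Then $\Sc$ is false in some model. Under the additional assumptions of Lemma~\ref{Lm:model}, it is false in a model of $\Hc$.
\end{cor}

\begin{proof}
Let $M_0$ be a disjoint union of directed cycles, one labelled by each $\Gamma \in \Sc$. Its closed walks are labelled by rotations of the powers $\Gamma^k$. For $k = 1$ these are not in $\Rc$ by assumption, and for $k \neq 1$ we have $\nu(\Gamma^k) \neq 1$. So Lemma~\ref{Lm:model} applies.
\end{proof}

\section{Strong Completeness}\label{S:complete}

\begin{thm}\label{Th:complete}
A hypersequent (in particular, a sequent) is true in all models of $\Hc$ if and only if it is derivable from $\Hc$ in $\HL$.
\end{thm}

The proof relies on the following lemma.

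\begin{lem}\label{Lm:universal}
For every coherent set $\Cc$ there is a graph $U$ such that:
\begin{enumerate}
\item $U$ is $\Rc$-saturated for each refutation set $\Rc$ disjoint from $\Cc$;
\item each word of $\Cc$ labels a closed walk in $U$;
\item for each ${\to C}$ in $\Hc$, every vertex of $U$ has a loop labelled by $C^+$.
\end{enumerate}
\end{lem}

We first deduce the theorem and then construct $U$.

\begin{proof}[Proof of Theorem~\ref{Th:complete}]
The ``if'' part is Corollary~\ref{Cor:sound}. Let $\Sc$ be underivable. By Lemma~\ref{Lm:coherent}, it is included in a coherent set $\Cc$. Put $\Rc = \{ \Gamma \mid \nu(\Gamma) = 1,\ \Gamma \notin \Cc \}$. By (C1)--(C3) and~\eqref{E:count}, this is a refutation set. By (C7), $C^+\Gamma \in \Rc$ implies $\Gamma \in \Rc$ for each hypothesis ${\to C}$. Now Lemma~\ref{Lm:universal} and Corollary~\ref{Cor:cycles} give a model of $\Hc$ in which $\Sc$ is false.
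\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:universal}]
Let $\Xc = \{ \Gamma \mid \Gamma\top \in \Cc \}$. By (C5) and rotation, $\Xc$ is the set of all factors of words of $\Cc$. In particular, it contains $\Lambda$ and is closed under taking factors. By (C4), it contains all powers of each word of $\Cc$. Moreover:
\begin{enumerate}
\item[(X1)] if $\Phi\alpha\Psi \in \Xc$, then $\Phi\alpha_1\alpha_2\Psi \in \Xc$;
\item[(X2)] if $\Phi\beta\Psi \in \Xc$ and $\Phi'\Psi' \in \Xc$, then $\Phi\beta_1\Psi' \in \Xc$ or $\Phi'\beta_2\Psi \in \Xc$;
\item[(X3)] if $\Phi\beta\,\Gamma\Psi \in \Xc$ and $\beta_2\Gamma \notin \Cc$, then $\Phi\beta_1\Psi \in \Xc$;\\
if $\Phi\Delta\beta\Psi \in \Xc$ and $\beta_1\Delta \notin \Cc$, then $\Phi\beta_2\Psi \in \Xc$.
\end{enumerate}
Here (X1) follows from (C2). For (X2), condition (C6) and rotation give $\beta\,(\Psi\top\Phi')(\Psi'\top\Phi) \in \Cc$, and we apply (C3). For (X3), apply (C3) to $\beta\,\Gamma(\Psi\top\Phi)$ and to $\beta\,(\Psi\top\Phi)\Delta$, respectively.

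A \emph{concept} is a pair $c = (P_c,F_c)$ of non-empty sets of words, its \emph{pasts} and \emph{futures}, such that
\[
F_c = \{ \Psi \mid P_c\Psi \subseteq \Xc \}, \qquad P_c = \{ \Phi \mid \Phi F_c \subseteq \Xc \}.
\]
Since $\Xc$ is closed under factors, both sets are included in $\Xc$, and therefore both contain $\Lambda$. For concepts $c,d$ we write
\[
c \Rightarrow_\Gamma d \quad\text{if}\quad P_c\,\Gamma F_d \subseteq \Xc.
\]
This condition is equivalent to $P_c\Gamma \subseteq P_d$, and also to $\Gamma F_d \subseteq F_c$. Hence $c \Rightarrow_\Lambda c$, and $c \Rightarrow_\Gamma d \Rightarrow_\Delta e$ implies $c \Rightarrow_{\Gamma\Delta} e$. Also, $c \Rightarrow_\Gamma d$ implies $\Gamma \in \Xc$.

Each non-empty $Q \subseteq \Xc$ generates two concepts. The concept $\after(Q)$ has the futures $\{ \Psi \mid Q\Psi \subseteq \Xc \}$, and its pasts include $Q$. The concept $\before(Q)$ has the pasts $\{ \Phi \mid \Phi Q \subseteq \Xc \}$, and its futures include $Q$. By definition,
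\begin{equation}\label{E:gen}
\after(Q) \Rightarrow_\Gamma d \iff Q\,\Gamma F_d \subseteq \Xc, \qquad
c \Rightarrow_\Gamma \before(Q) \iff P_c\,\Gamma Q \subseteq \Xc.
\end{equation}

Properties (X1)--(X3) now take the following form.
\begin{enumerate}
\item[(U1)] If $c \Rightarrow_\alpha d$, then $c \Rightarrow_{\alpha_1} e \Rightarrow_{\alpha_2} d$ for some concept $e$.
\item[(U2)] If $c \Rightarrow_\beta d$, then for each concept $e$ we have $c \Rightarrow_{\beta_1} e$ or $e \Rightarrow_{\beta_2} d$.
\item[(U3)] Let $c \Rightarrow_\beta d$. If $d \Rightarrow_\Gamma e$ and $\beta_2\Gamma \notin \Cc$, then $c \Rightarrow_{\beta_1} e$. If $e \Rightarrow_\Delta c$ and $\beta_1\Delta \notin \Cc$, then $e \Rightarrow_{\beta_2} d$.
\end{enumerate}
For (U1), we have $P_c\alpha_1\alpha_2F_d \subseteq \Xc$ by (X1), so we can take $e = \after(P_c\alpha_1)$. If (U2) failed, there would be $\Phi \in P_c$, $\Psi' \in F_e$, $\Phi' \in P_e$ and $\Psi \in F_d$ with $\Phi\beta_1\Psi' \notin \Xc$ and $\Phi'\beta_2\Psi \notin \Xc$. As $\Phi\beta\Psi$ and $\Phi'\Psi'$ belong to $\Xc$, this contradicts (X2). For (U3), apply (X3) to the inclusions $P_c\beta\,\Gamma F_e \subseteq \Xc$ and $P_e\Delta\beta F_d \subseteq \Xc$.

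Let the vertices of $U$ be all concepts, with an edge $c \edge{\gamma} d$ whenever $c \Rightarrow_\gamma d$. By (C1), $\Zero^+ \notin \Xc$, which gives (S1). Conditions (S2) and (S3) follow from (U1)--(U3). This proves the first statement.

For the second one, let $\Gamma = \gamma_1 \ldots \gamma_n \in \Cc$. Put $Q_i = \{ \Gamma^k\gamma_1 \ldots \gamma_i \mid k \geq 0 \}$ for $1 \leq i \leq n$, and $Q_0 = Q_n$. Then $Q_i \subseteq \Xc$ and $Q_{i-1}\gamma_i \subseteq Q_i$. By~\eqref{E:gen}, $\after(Q_{i-1}) \Rightarrow_{\gamma_i} \after(Q_i)$, which is the desired closed walk.

For the third one, (C7) shows that $\Phi\Psi \in \Xc$ implies $\Phi\,C^+\Psi \in \Xc$. Hence $c \Rightarrow_{C^+} c$ for every $c$.
\end{proof}

\section{Decidability}\label{S:decid}

From now on $\Hc = \varnothing$.

\begin{thm}\label{Th:decid}
Validity of hypersequents (in particular, of sequents) is decidable in exponential time.
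\end{thm}

We need two lemmata. The first one provides small certificates of non-validity, and the second one shows how to check them.

\begin{lem}\label{Lm:small}
Let $\Sc$ be a hypersequent with $N$ occurrences of subformulae. Then $\Sc$ is not valid if and only if no word of $\Sc$ belongs to $\Lc$ and there is an $\Lc$-saturated graph with at most $N$ vertices, labelled by signed subformulae of $\Sc$, in which each word of $\Sc$ labels a closed walk.
\end{lem}

\begin{lem}\label{Lm:walk}
Given a finite graph, two vertices $d,e$ and a signed formula $\gamma$, one can decide in exponential time whether some walk from $d$ to $e$ has a label $\Gamma$ with $\gamma\,\Gamma \in \Lc$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Th:decid}]
Membership in $\Lc$ is decided in exponential time by cut-free proof search. There are $2^{O(N^3)}$ graphs to be examined in Lemma~\ref{Lm:small}. For each of them, (S3b) and (S3c) are checked by polynomially many applications of Lemma~\ref{Lm:walk}. The remaining conditions are checked in polynomial time.
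\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:small}]
The ``if'' part is Corollary~\ref{Cor:cycles}. For the converse, take a model which realises all words of $\Sc$, and let $\Cc$ be the set of non-empty words realised in it. This set is coherent and disjoint from $\Lc$. We extract a small subgraph from the graph $U$ constructed in the proof of Lemma~\ref{Lm:universal}. Write $c \leq d$ for $c \Rightarrow_\Lambda d$.

For each word of $\Sc$, fix a closed walk in $U$ with this label, and call its edges \emph{principal}. Further principal edges are chosen by recursion on their labels.
\begin{itemize}
\item For a principal edge $c \edge{\alpha} d$, fix $e$ as in (U1). The edges $c \edge{\alpha_1} e$ and $e \edge{\alpha_2} d$ are principal.
\item Let $c \edge{\beta} d$ be principal. If $P_c\beta_1 \subseteq \Xc$, put $c' = \after(P_c\beta_1)$; the edge $c \edge{\beta_1} c'$ is principal. If $\beta_2F_d \subseteq \Xc$, put $d' = \before(\beta_2F_d)$; the edge $d' \edge{\beta_2} d$ is principal.
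\end{itemize}
The two edges in the second clause are the most general instances of $\beta$. Namely, by~\eqref{E:gen}, for \emph{every} concept $e$,
\begin{equation}\label{E:general}
\begin{aligned}
c \Rightarrow_{\beta_1} e \quad &\text{implies that $c'$ is defined and } c' \leq e,\\
e \Rightarrow_{\beta_2} d \quad &\text{implies that $d'$ is defined and } e \leq d'.
\end{aligned}
\end{equation}

Each occurrence of a subformula yields at most one principal edge and accounts for at most one new vertex. So the set $V$ of endpoints of principal edges has at most $N$ elements. Define a graph $G$ on $V$ by letting $x \edge{\gamma} y$ whenever there is a principal edge $c \edge{\gamma} d$ with $x \leq c$ and $d \leq y$. Then $G$ is a subgraph of $U$ and contains all principal edges. In particular, it contains the required closed walks and satisfies (S1). Condition (S2) follows from the first clause.

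For (S3), let the edge $x \edge{\beta} y$ of $G$ come from a principal edge $c \edge{\beta} d$, and let $e \in V$. By~\eqref{E:general}, $c \Rightarrow_{\beta_1} e$ implies that $G$ has the edge $x \edge{\beta_1} e$, and $e \Rightarrow_{\beta_2} d$ implies that $G$ has the edge $e \edge{\beta_2} y$. Hence (S3a) follows from (U2). Next, let a walk from $y$ to $e$ in $G$ have a label $\Gamma$ with $\beta_2\Gamma \in \Lc$. Then $d \leq y \Rightarrow_\Gamma e$ and $\beta_2\Gamma \notin \Cc$. By (U3), $c \Rightarrow_{\beta_1} e$, which gives (S3b). Condition (S3c) is symmetric.
\end{proof}

Lemma~\ref{Lm:walk} is a consequence of Pentus' translation of Lambek grammars into context-free ones~\cite{Pen93}, which uses Roorda's interpolation~\cite{Roo91}. Since we need it for $\LE$ and with a time bound, we include the argument in our notation.

\begin{proof}[Proof of Lemma~\ref{Lm:walk}]
We may discard all edges whose labels contain $\Zero$, and assume that $\gamma$ is zero-free. The \emph{length} of a formula is the number of occurrences of variables in it.

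Fix a derivation of a word of $\Lc$ by the rules~\eqref{E:rules}. Its axioms join the occurrences of variables into pairs, called \emph{links}. Arrange these occurrences on a circle, always listing the first component of a formula before the second one. Then links do not cross. This is seen by induction: in the second rule, the two premises occupy the complementary arcs $\beta_2\Gamma$ and $\Delta\beta_1$.

\smallskip
\emph{Interpolation.} Let $\Theta\,\Xi \in \Lc$, with $\Theta$ and $\Xi$ non-empty. We claim that there is a signed formula $\iota$, in the same variables, such that $\Theta\bar\iota \in \Lc$, $\iota\,\Xi \in \Lc$, and the length of $\iota$ is the number of links between $\Theta$ and $\Xi$.

We use induction on the derivation. For an axiom, take $\iota = \Theta$. Otherwise, since the claim is symmetric in $\Theta$ and $\Xi$, we may assume that the formula introduced by the last rule lies in $\Xi$. If $\Theta$ is inherited from a single premise, we keep the interpolant for that premise and reapply the rule. In the remaining case the conclusion is $\beta\,\Gamma'\Theta_1\Theta_2\Delta'$, where $\Theta = \Theta_1\Theta_2$, both $\Theta_j$ are non-empty, and the premises are $\beta_1\Theta_2\Delta'$ and $\beta_2\Gamma'\Theta_1$. Let $\iota_j$ be the interpolant for $\Theta_j$. From $\nu(\Theta_j\bar\iota_j) = 1$ we get $\nu(\iota_j) = \nu(\Theta_j)$, so $\iota_1$ and $\iota_2$ are not both negative. By the table in Section~\ref{S:models}, there is an existential formula $\iota$ with components $\iota_1,\iota_2$, and $\bar\iota$ is universal with components $\bar\iota_2,\bar\iota_1$. The rules~\eqref{E:rules} give $\bar\iota\,\Theta_1\Theta_2 \in \Lc$ and $\beta\,\Gamma'\iota\,\Delta' \in \Lc$. The length is as required, as there are no links between $\Theta_1$ and $\Theta_2$.

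\smallskip
\emph{Reduction.} Let a word of $\Lc$ have at least three members, all of length at most $m$. We claim that some two cyclically adjacent members have an interpolant of length at most $m$.

There is a member $b$ which is linked only to itself and to its two neighbours. Indeed, if no link joins distinct non-adjacent members, any $b$ will do. Otherwise, choose such a link, and one of its two sides, with the least number of members strictly inside, and let $b$ be one of those members. Links from $b$ cannot cross the chosen one, so by minimality $b$ is as required. At least half of the links leaving $b$ go to one neighbour $b'$. Hence the number of links leaving the pair $b,b'$ does not exceed the number of links leaving $b'$, which is at most $m$.

\smallskip
\emph{The grammar.} Let $m$ bound the lengths of $\gamma$ and of all edge labels. Take as symbols all zero-free signed formulae of length at most $m$ in the given variables. Take a production $\iota \leadsto \Gamma$ whenever $\Gamma$ has at most two members and $\Gamma\bar\iota \in \Lc$. This grammar can be written down in exponential time. We claim that, for any word $\Gamma$ of symbols,
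\[
\iota \leadsto^* \Gamma \iff \Gamma\bar\iota \in \Lc.
\]
From left to right, use closure of $\Lc$ under cut. For the converse, use induction on the number of members of $\Gamma$. If there are more than two, apply the reduction to $\Gamma\bar\iota$, and let $\kappa$ be the interpolant. If the adjacent pair lies inside $\Gamma$, then $\kappa$ produces this pair, and the induction hypothesis applies to $\Gamma$ with the pair replaced by $\kappa$. If $\Gamma = \Gamma'\eta$ and the pair is $\eta\,\bar\iota$, then $\bar\kappa\,\eta\,\bar\iota \in \Lc$ and $\Gamma'\kappa \in \Lc$. So $\iota \leadsto \bar\kappa\,\eta$, and $\bar\kappa \leadsto^* \Gamma'$ by the induction hypothesis. The third case is symmetric.

It remains to decide whether $\bar\gamma$ generates the label of a walk from $d$ to $e$. This is the non-emptiness problem for the intersection of a context-free and a regular language. It is solved in time polynomial in the sizes of the grammar and the graph.
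\end{proof}

\begin{rem}
The relation $v(A)$ is empty exactly when the word $(\Zero \SL (T \cdot A))^+$ is realised, and it is full exactly when $((T \BS A) \SL T)^+$ is realised. Hence Theorem~\ref{Th:decid} also decides entailment from finitely many hypotheses of the forms $A \to \Zero$ and $T \to A$. Arbitrary hypotheses cannot be allowed, since they express the word problem for monoids.
\end{rem}

\section{The Lower Bound}\label{S:lower}

\begin{thm}\label{Th:hard}
Validity of sequents is $\EXP$-hard.
\end{thm}

We go through the \emph{non-emptiness problem for Lambek grammars}: given zero-free formulae $A_1, \ldots, A_k$ and $B$, is there a sequence $\Pi$ of formulae from $\{A_1, \ldots, A_k\}$, with repetitions allowed, such that $\Pi \to B$ is derivable in $\LE$?

\begin{lem}\label{Lm:nonempty}
The non-emptiness problem for Lambek grammars is $\EXP$-complete.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Th:hard}]
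Given $A_1, \ldots, A_k,B$, take a fresh variable $r$ and put
\[
E_i = \Zero \SL \bigl( T \cdot (\Zero \SL (A_i \cdot r)) \cdot r \bigr).
\]
Then $v(E_i) = W \times W$ if $\dom v(r) \subseteq \dom v(A_i \cdot r)$, and $v(E_i) = \varnothing$ otherwise. By Lemma~\ref{Lm:nonempty}, it suffices to show that a suitable $\Pi$ exists if and only if the sequent
\begin{equation}\label{E:red}
r, E_1, \ldots, E_k \to B \cdot r \cdot T
\end{equation}
is valid.

Let $\Pi \to B$ be derivable, and let $(x,x')$ satisfy the antecedent of~\eqref{E:red}. Then $x \in \dom v(r)$ and all $v(E_i)$ are full. So from $x$ we can follow the formulae of $\Pi$ one by one, staying in $\dom v(r)$. For the last point $y$ we have $(x,y) \in v(B)$. Hence $(x,x') \in v(B \cdot r \cdot T)$.

Now suppose that there is no such $\Pi$. Let the vertices of $M_0$ be all words $u \in \{1, \ldots, k\}^*$, with edges $u \edge{A_i^+} ui$ and $u \edge{B^-} o$, where $o$ is the empty word. A closed walk with exactly one negative edge is labelled by a rotation of a sequent $\Pi \to B$. Thus $M_0$ is $\Lc$-free. It has a homomorphism into the graph with one vertex and a loop for every zero-free signed formula, which is trivially saturated. Take the model given by Lemma~\ref{Lm:model}, and redefine $v(r)$ as the diagonal on the vertices of $M_0$. This does not affect $A_i$ and $B$. All $v(E_i)$ are now full, so $(o,o)$ satisfies the antecedent of~\eqref{E:red}. However, $(o,u) \notin v(B)$ for all $u \in \dom v(r)$. So~\eqref{E:red} is false.
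\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:nonempty}]
The upper bound is Lemma~\ref{Lm:walk} for a graph with one vertex. For hardness we use Cook's theorem~\cite{Coo71}: every language in $\EXP$ is accepted by a non-deterministic machine with a polynomially bounded work tape and an unbounded pushdown store.

\smallskip
\emph{Instructions.} Consider \emph{flags} $q = 0, \ldots, t-1$, each with a value in $\{0,1,2\}$, initially~$1$. The instruction $\mathrm{take}(q)$ changes the value of $q$ by $2 \mapsto 1$, $1 \mapsto 0$, $0 \mapsto 0$. The instruction $\mathrm{put}(q)$ changes it by $2 \mapsto 2$, $1 \mapsto 2$, $0 \mapsto 0$. The instruction $\mathrm{skip}$ does nothing. A sequence of instructions is \emph{safe} if no flag has value $0$ at its end (equivalently, at any moment).

Fix a machine as above and an input. Introduce a flag $(j,\sigma)$ for each work cell $j$ and tape symbol $\sigma$. Consider a pushdown automaton which keeps the control state and the head positions in its polynomially many states, and outputs instructions. It first outputs $\mathrm{put}(j,\mathrm{blank})$ for every $j$. Then it simulates the machine. At each step it guesses the symbol $\sigma$ in the scanned cell $j$ and outputs $\mathrm{take}(j,\sigma)\,\mathrm{put}(j,\sigma')$, where $\sigma'$ is the symbol written. The output is safe exactly when all guesses are right. Thus we obtain, in polynomial time, a context-free grammar which generates a safe sequence if and only if the input is accepted. Using $\mathrm{skip}$, we bring all its productions to the form $X \leadsto a\,Y_1 \ldots Y_l$, where $a$ is an instruction and $Y_1, \ldots, Y_l$ ($l \geq 0$) are non-terminals. Let $S$ be the start symbol.

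\smallskip
\emph{Monotone maps.} Let $n = 3t$, and let the number $3q + i$ stand for the flag $q$ having value $i$. An instruction $a$ then acts as a map $f_a$ on $\{0, \ldots, n-1\}$, and we put $f_a(n) = n$. Also put $g(3q) = 3q$, $g(3q+1) = g(3q+2) = 3q+1$ and $g(n) = n$. All these maps are monotone, fix $0$ and $n$, and preserve $\{0, \ldots, n-1\}$. For a sequence $a_1 \ldots a_m$, let $F(h) = f_{a_m}(\ldots f_{a_1}(h) \ldots)$. The sequence is safe if and only if $F(3q+1) \geq 3q+1$ for all $q$, that is, if and only if $F \geq g$ pointwise.

\smallskip
\emph{Formulae.} Regard the non-terminals as variables, and let $p$ and $s$ be two more. For a map $f$ as above and a formula $K$, define
\[
\langle f,K \rangle_n = K, \qquad
\langle f,K \rangle_h = p \BS \bigl( \langle f,K \rangle_{h+1} \cdot p^{f(h+1)-f(h)} \bigr) \quad (0 \leq h < n),
\]
where a factor $p^0$ is omitted. Informally, $\langle f,K \rangle_0$ reads $n$ copies of $p$ on its left and writes $n$ copies on its right; after reading $h$ copies it has written $f(h)$. For a production $\rho = (X \leadsto a\,Y_1 \ldots Y_l)$ put
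\[
K_\rho = (X \cdot s) \BS (Y_l \cdot \ldots \cdot Y_1 \cdot s), \qquad A_\rho = \langle f_a,K_\rho \rangle_0.
\]
Finally, put $K_0 = (S \cdot s) \BS s$ and $B = \langle g,K_0 \rangle_0$. All these formulae have polynomial size.

Let $\rho_1, \ldots, \rho_m$ be productions with instructions $a_1, \ldots, a_m$. We claim that the sequent
\begin{equation}\label{E:pipe}
A_{\rho_1}, \ldots, A_{\rho_m} \to B
\end{equation}
is valid if and only if $\rho_1, \ldots, \rho_m$ is a complete leftmost derivation from $S$ and $F \geq g$. By Theorem~\ref{Th:AM}, this will finish the proof.

\smallskip
\emph{The ``if'' part.} We compute in an arbitrary model, omitting $v$. The formula $K_\rho$ replaces $X$ by $Y_l \ldots Y_1$ on top of a stack written to the left of $s$. Hence $S \cdot s \cdot K_{\rho_1} \cdots K_{\rho_m} \subseteq s$, that is, $K_{\rho_1} \cdots K_{\rho_m} \subseteq K_0$. By induction on $j$, for $h + j \leq n$,
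\[
p^j \cdot \langle f,K \rangle_h \subseteq \langle f,K \rangle_{h+j} \cdot p^{f(h+j)-f(h)}.
\]
For $0 \leq h \leq n$, put $h_1 = h$ and $h_{i+1} = f_{a_i}(h_i)$, and let
\[
D_h = \langle f_{a_1},K_{\rho_1} \rangle_{h_1} \cdots \langle f_{a_m},K_{\rho_m} \rang_{h_m}.
\]
Applying the previous inclusion to each factor in turn, we get $p \cdot D_h \subseteq D_{h+1} \cdot p^{F(h+1)-F(h)}$ for $h < n$. Now we show, by downward induction on $h$, that
\[
D_h \cdot p^{F(h)-g(h)} \subseteq \langle g,K_0 \rangle_h.
\]
For $h = n$ this is $K_{\rho_1} \cdots K_{\rho_m} \subseteq K_0$. For $h < n$ it follows by residuation from
\[
p \cdot D_h \cdot p^{F(h)-g(h)} \subseteq D_{h+1} \cdot p^{F(h+1)-g(h)} \subseteq \langle g,K_0 \rangle_{h+1} \cdot p^{g(h+1)-g(h)}.
\]
The case $h = 0$ is~\eqref{E:pipe}.

\smallskip
\emph{The ``only if'' part.} We use two models. In the first one, $W$ consists of the words over the non-terminals and an extra letter $\#$. Put $v(p) = v(s) = \delta$ and $v(X) = \{ (u,uX) \mid u \in W \}$. Then $v(A_\rho) = v(K_\rho)$ relates $uX$ to $uY_l \ldots Y_1$, and it relates any word not ending in $X$ to all words. Start at the word $S$ and apply $\rho_1, \ldots, \rho_m$; at the first production which is not applicable, move to $\#$ and stay there. This is a path for the antecedent of~\eqref{E:pipe}. Since $v(B) = v(K_0)$ relates $S$ only to the empty word, the path must end there. So the productions form a complete leftmost derivation.

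In the second model, $W = \mathbb{N}$ and $v(p) = \{ (j,j+1) \mid j \in \mathbb{N} \}$. For $h + j < n$ we have
\[
(j,j') \in v(\langle f,K \rangle_h) \iff j' \geq f(h+j) - f(h).
\]
This holds for $j = 0$, since $0$ has no $p$-predecessor, and then follows by induction on $j$. Thus for $j < n$ the pair $(j,F(j))$ satisfies the antecedent of~\eqref{E:pipe}, and it satisfies $B$ only if $F(j) \geq g(j)$. Hence $F \geq g$.
\end{proof}

Theorems~\ref{Th:complete}, \ref{Th:decid} and~\ref{Th:hard} together give the Main Theorem.

\section{Adding Intersection}\label{S:meet}

Let us extend the language with $\wedge$, where $v(A \wedge B) = v(A) \cap v(B)$. Without zero, validity remains decidable, since it coincides with derivability in a cut-free sequent calculus~\cite{Mik15,Kuz23}. With zero it does not. The proof is a simple use of Kanazawa's observation~\cite{Kan92} that $\wedge$ expresses intersections of context-free languages.

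\begin{prop}
Validity of sequents in the language $\cdot,\SL,\wedge,\Zero$ is undecidable.
\end{prop}

\begin{proof}
Take two context-free grammars in Greibach normal form, with disjoint sets of non-terminals and start symbols $S_1,S_2$. Let $\Sigma = \{ a_1, \ldots, a_k \}$ be the set of letters occurring in them. It is undecidable whether the two languages intersect. For $a \in \Sigma$, let $C_a$ be the conjunction of the formulae $X \SL (Y_1 \cdot \ldots \cdot Y_l)$, read as $X$ if $l = 0$, over all productions $X \leadsto a\,Y_1 \ldots Y_l$ of both grammars. Consider the sequent
\[
\Zero \SL (\Zero \SL C_{a_1}), \ldots, \Zero \SL (\Zero \SL C_{a_k}) \to (S_1 \wedge S_2) \cdot T.
\]
If its antecedent is non-empty, then each point has a $C_a$-successor for each $a$, so any word can be followed from any point. By induction on derivations, a path spelling a word generated by $X$ connects a pair in $v(X)$. Hence the sequent is valid if the languages intersect.

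If they do not, put $W = \Sigma^*$ and $v(X) = \{ (u,uw) \mid X \text{ generates } w \}$. Then $(u,ua) \in v(C_a)$ for all $u$ and $a$. So the antecedent is full, while the succedent is empty.
\end{proof}

\section*{Concluding Remarks}

The standard zero changes the relational theory of the Lambek calculus considerably: three structural rules appear, and the complexity rises from $\mathsf{NP}$ to $\EXP$. It does not, however, act as an exponential modality. A global formula can be reused, but it cannot be inserted at a prescribed point of a walk. What it can say about a point is captured by pasts and futures, and by~(X2) these interact only one pair at a time. Intersection destroys this picture, because it can require two walks to have the same endpoints.

Two questions remain open. First, the models built in Lemma~\ref{Lm:model} are in general infinite, although the certificates are small. We do not know whether every non-valid sequent with zero fails in a finite model; see~\cite{Mik22} for finite model questions without zero. Second, our arguments use square models in an essential way, since the rules $Top$ and $Com$ need a relation connecting any two points. It would be interesting to know whether the standard zero is also decidable for the relativised R-models of the calculus with Lambek's non-emptiness restriction.

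\end{document}
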